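# When is a Quantum Cellular Automaton a Product of Quantum Lattice Gas Automata?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shakeel and Love characterized the quantum cellular automata (QCA) that are quantum lattice gas automata (QLGA), and asked for a classification of the rest. We classify all one-dimensional QCA modulo products of QLGA, allowing idle ancillas but no regrouping of cells. The complete invariant is a finite list of Ising couplings in $\mathbb R/2\pi\mathbb Q$. A QCA of range $r$ is such a product if and only if $2r$ normalized determinants agree. When regrouping is allowed, we show that every QCA with a quiescent state in dimension $n\le2$ is a product of $n+1$ QLGA, with no ancillas and with every factor fixing the quiescent state. In a moving frame, and after a local change of variables, it is a single QLGA.

## I. Introduction

A lattice gas evolves in two steps. The components of each cell propagate to nearby cells, and then collide within a cell. A general cellular automaton is specified by axioms and comes with no such mechanism. Shakeel and Love [1] proved that a QCA is a QLGA exactly when each cell algebra is generated by its intersections with the evolved cell algebras. This condition is not preserved under composition [2], so we ask which QCA are *products* of QLGA.

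### A. Classical lattice gases

Toffoli, Capobianco and Mentrasti [3] studied when a classical automaton can be rewritten as a lattice gas. Kari [4] showed that reversible automata in one and two dimensions are composed of block permutations and partial shifts. He and Durand-Lose [5] bounded the number of layers in such descriptions. Salo [6] studied the groups generated by partial shifts and single-cell permutations.

### B. Quantum lattice gases and circuits

After regrouping of cells, one-dimensional QCA have a two-layer structure [7] and are classified by an index [8, 9]. Without regrouping, Vanrietvelde, Mestoudjian and Arrighi [10] decompose them into translation-invariant *routed* circuits. The wires of these circuits obey direct-sum constraints, so the layers need not be QLGA. Translation-invariant Clifford automata are treated in [11]. Meyer and Shakeel [2] observed that some finite-length QCA are not products of QLGA because their cell dimension is prime, an argument that does not survive the addition of ancillas.

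Two-dimensional QCA are circuits composed with shifts [12–14], where the gates need not be periodic or fix a quiescent state. In three dimensions this is false [15, 16]. With infinite-dimensional ancillas, every QCA fixing a product state is trivial [17]. In all dimensions, QCA can be simulated by partitioned ones [18, 19].

### C. Results

Our main result, Theorem III.7, keeps the lattice fixed, as [1] does. It says that a one-dimensional QCA differs from a product of QLGA only by a phase $\exp(i\sum_{x,k}\theta_kZ_xZ_{x+k})$, and that the couplings $\theta_k$ are unique modulo $2\pi\mathbb Q$. These invariants disappear under sufficient regrouping, so the index does not detect them. The theorem covers QCA with or without a quiescent state, and its factors are not required to fix one.

Theorem IV.3 allows regrouping and stays on the Hilbert space of finite configurations. It removes the hypothesis of [1] in dimensions one and two. The corresponding statement for $n\ge3$ remains open.

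Section II sets up notation, Sections III and IV prove the two theorems, and Section V gives examples. The appendices contain the proof of a proposition on classical automata.

## II. The algebra of local operators

Each site of $\mathbb Z^n$ carries a Hilbert space $W$ of finite dimension $d$. Let $\mathcal A$ be the algebra of finitely supported operators and $\mathcal A_D$ the subalgebra supported in $D$. A **QCA** is a $*$-automorphism $R$ of $\mathcal A$ commuting with the translations $T_v$. It has some *range* $r\ge1$, meaning that $R^{\pm1}(\mathcal A_x)\subset\mathcal A_{x+[-r,r]^n}$. In one dimension we write $T=T_1$.

A *track* is a tensor factor of the cell. A *propagation* shifts each track of some factorization of $W$ by its own lattice vector. A *collision* applies the same unitary to every cell. A **QLGA** is a propagation followed by a collision. Since the factorization is arbitrary, a QLGA multiplied on either side by a collision is again a QLGA.

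We write $R^{[p]}$ for $R$ with its cells regrouped into cubes of side $p$. A regrouped QLGA is a QLGA.

Given a quiescent unit vector in $W$, let $\omega$ be its product state, and call $R$ *pointed* if $\omega\circ R=\omega$. Pointed QCA are, up to a global phase, the global evolutions of [1]. A *pointed QLGA* is one whose quiescent vector is a simple tensor over the tracks and is fixed by the collision. This is the definition used in [1].

**Definition II.1.** $R$ belongs to $\mathcal L$ if, for some finite-dimensional ancilla track, $R\otimes\mathbb I$ is a finite product of QLGA on the same lattice.

The ancillas may start in any state and are returned unchanged. The class $\mathcal L$ is closed under products, inverses and tensor products. We identify $R$ with $R\otimes\mathbb I$ when discussing it.

The next lemma is standard [7, 8, 13], apart from the statement about $\omega$. Group the lattice into layers of thickness $p\ge2r$ in the last coordinate, and compose $R$ with translation by $r$ in that coordinate. Writing $\mathcal A_j$ for the algebra of layer $j$, we then have $\mathcal A_{\le0}\subset R(\mathcal A_{\le0})\subset\mathcal A_{\le1}$.

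**Lemma II.2.** *There is a translation-invariant factorization $\mathcal A_j=\mathcal B_j\otimes\tilde{\mathcal B}_j$ with $R(\mathcal A_j)=\tilde{\mathcal B}_j\otimes\mathcal B_{j+1}$. For some $l$, every $a\in\mathcal A_j$ is a sum of products $b\tilde b$ whose factors are supported within distance $l$ of $a$. If $R$ is pointed, then $\omega(b\tilde b)=\omega(b)\omega(\tilde b)$.*

*Proof.* An algebra containing a full tensor factor splits off that factor. Hence $R(\mathcal A_{\le0})=\mathcal A_{\le0}\otimes\mathcal B_1$ and $R(\mathcal A_{>0})=\tilde{\mathcal B}_1\otimes\mathcal A_{>1}$. The algebra $\mathcal A$ is the tensor product of these two, and in the pointed case $\omega$ factorizes between them. The formula for $R(\mathcal A_j)$ follows by intersecting $R(\mathcal A_{\le j})$ with $R(\mathcal A_{>j-1})$.

For $a\in\mathcal A_1$, expand $R^{-1}(a)$ in $\mathcal A_{\le0}\otimes\mathcal A_{>0}$, apply $R$, and take the normalized partial trace over the other layers. This gives the required sum. ∎

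**Corollary II.3.** *If $n=1$ and $p\ge2r$, then $R^{[p]}$ is a product of two QLGA, which are pointed if $R$ is.*

*Proof.* Here $\mathcal B_j$ and $\tilde{\mathcal B}_j$ are tracks. Undoing the translation and the shift of the first track leaves a collision. ∎

## III. Classification on a fixed lattice

In this section $n=1$. A finite alphabet $A$ gives a track $\mathbb C^A$. On $A^{\mathbb Z}$ let $(\tau a)_x=a_{x+1}$. A sequence *has period $p$* if $\tau^p$ fixes it.

A clopen set $C$ is *$k$-separated* if $C\cap\tau^jC=\emptyset$ for $0<j<k$. By compactness, a clopen set containing no sequence with a period less than $k$ is a finite disjoint union of $k$-separated clopen sets.

A real function $\phi$ on $A^{\mathbb Z}$ has *width $k$* if it depends only on $a_0,\dots,a_{k-1}$. The *phase automaton* $D_\phi$ is conjugation by $\exp(i\sum_x\phi\circ\tau^x)$. Define $\mathcal L^+$ like $\mathcal L$, but with phase automata also allowed as factors. We shall prove that every QCA is in $\mathcal L^+$, and then classify the phases.

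### A. Controlled collisions

**Lemma III.1.** *Let $C\subset\Lambda^{\mathbb Z}$ be $k$-separated and let $g:C\to U(W^{\otimes k})$ be locally constant. Consider the QCA that applies $g(\tau^x\ell)$ to the cells $x,\dots,x+k-1$ of the $W$ track whenever the label track $\ell$ satisfies $\tau^x\ell\in C$. It lies in $\mathcal L^+$. It lies in $\mathcal L$ if every $\det g(\ell)$ is a root of unity.*

*Proof.* For $k=1$ we use Barrington's commutator method [20], as Salo does [6]. Write $h^C$ for the automaton with constant gate $h$. Consider the sets $C$ such that $h^C\in\mathcal L$ for all $h\in SU(W)$. They include the one-site cylinders, for which $h^C$ is a collision conjugated by a shift of the labels. They are closed under complements. They are closed under intersections because $[h^C,h'^{C'}]=[h,h']^{C\cap C'}$ and $SU(W)$ is perfect. So they include all clopen sets.

A general gate is a special unitary times a scalar, and the scalars give a phase automaton. If the determinant is a root of unity, the scalar $\zeta$ has some finite order $q$. It can then be applied as $\zeta\mathbb I\in SU(q)$ on an ancilla.

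For general $k$, add $k$ ancilla copies of $W$. For each $0\le j<k$, swap the data at $x+j$ with ancilla $j$ at $x$ whenever $\tau^x\ell\in C$. This is the case $k=1$ conjugated by a shift, and the swaps are disjoint because $C$ is separated. Apply $g$ to the ancillas and undo the swaps. ∎

### B. Phase automata

Let $\mu_N(\phi)$ be the average of $\phi$ over the sequences of period $N$. When $N$ is at least the width, this is the uniform mean of $\phi$.

**Lemma III.2.** *If $\mu_N(\phi)=0$ for all $N\ge1$, then $D_\phi\in\mathcal L$.*

*Proof.* Lemma III.1 gives the following for functions on different tracks, since the gates involved have determinant one.

$(*)$ If $\chi$ has width $k$ and mean zero, and $\psi$ vanishes on all sequences with a period less than $k$, then $D_{\chi\otimes\psi}\in\mathcal L$.

Let $\phi$ have width $k$, with $|A|\ge2$. On a new track choose $\psi$ of mean zero that equals $1$ on all sequences with a period less than $k$. Let $k'$ be its width.

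Take $k'+1$ copies of $A$, the first carrying $\phi$. Call $\chi\otimes1_C$ *elementary* if $\chi$ is a mean-zero function of width $p$ on one copy and $C$ is a $p$-separated set on the others. Every $\mu_N$ of an elementary function vanishes: through $1_C$ if $N<p$, and through $\chi$ otherwise.

We claim that some linear combination $e$ of elementary functions agrees with $\phi$ on all sequences with a period less than $k'$. Suppose agreement has been achieved below period $p<k'$. Since $\mu_p(\phi-e)=0$, the values of $\phi-e$ on the sequences of least period $p$ sum to zero.

Call two such sequences adjacent if they differ on one copy only and their common part $\ell$ has least period $p$. For an adjacent pair, take $C$ to be a small neighborhood of $\ell$ and $\chi$ a difference of two cylinder indicators. This elementary function takes the values $1$ and $-1$ on the pair and vanishes on all other sequences of period at most $p$.

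The adjacency graph is connected. There are more copies than primes dividing $p$, so some copy can be omitted without lowering the least period. Replace it by a fixed sequence of least period $p$, and then replace the other copies by that sequence in turn. Elementary functions therefore correct any error of sum zero at period $p$, which proves the claim by induction.

Finally,
$$\phi=\phi\otimes(1-\psi)+e\otimes\psi+(\phi-e)\otimes\psi .$$
Statement $(*)$ applies to the first term, to each summand of the second, and to the third with $\psi$ as the mean-zero factor. ∎

### C. Gates on parallel edges

Let $G$ be a finite directed graph in which every edge lies on a bi-infinite path, and let $X_G$ be the set of these paths. Let $\mathcal A(G)$ be the algebra on $\ell^2(X_G)$ spanned by the operators that replace one path on a finite interval by another with the same endpoints. For a graph with one vertex this is $\mathcal A$.

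A *conjugacy* $X_G\to X_{G'}$ is a homeomorphism commuting with $\tau$. It and its inverse have local rules, so it carries $\mathcal A(G)$ onto $\mathcal A(G')$. A conjugacy of $A^{\mathbb Z}$ with itself gives a *classical* QCA.

An *edge gate* $\hat g$ applies at every position a fixed unitary $g$ that mixes only edges with the same source and target.

**Lemma III.3.** *If $f:A^{\mathbb Z}\to X_G$ is a conjugacy and $\hat g$ is an edge gate, then $f^{-1}\hat gf\in\mathcal L^+$.*

*Proof.* A diagonal $g$ gives a phase automaton. Diagonal matrices and two-level reflections generate the unitary group, so we may assume that $g$ is an involution acting on two parallel edges $e,e'$. The operators $h_x=f^{-1}g_xf$ are then commuting involutions, each supported on $k$ sites for some $k$. For a clopen set $C$ of labels, let $H(C)$ apply $h_x$ whenever $\tau^x\ell\in C$. It suffices to partition some label space into sets with $H(C)\in\mathcal L$.

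Encode edges in $B=B_0\times\mathbb Z_2$. Here $B_0$ is the edge set with $e,e'$ merged into one special symbol. The bit distinguishes $e$ from $e'$ and is zero on other edges. Give $A$ and $B$ abelian group structures. Extend $f^{-1}$ to a local map $f^-:B^{\mathbb Z}\to A^{\mathbb Z}$ that ignores the bit at nonspecial symbols. Following Bennett [21], define $\Phi(a,b)=(a',b')$ by
$$b'=b+f(a),\qquad a'=a-f^-(b').$$
By Lemma III.1, $\Phi\in\mathcal L$.

Let $P_x$ be the condition that, on a long fixed window around $x$, $a'$ vanishes and the $B_0$ part of $b'$ is a path. Let $k_x$ apply $g$ to the bit of $b'_x$ if $P_x$ holds and the symbol at $x$ is special. The $k_x$ are commuting involutions.

When $P_x$ holds, $a=f^-(b')$ near $x$, and $f(a)$ is there the path encoded by $b'$. Flipping a special bit at $x$ therefore exchanges $e$ and $e'$ in $f(a)_x$ and leaves $b=b'-f(a)$ unchanged. So in the coordinates $(a,b)$, the gate $k_x$ never changes $b$, and it acts as $h_x$ when $P_x$ holds. Moreover $P_x$ holds whenever $b$ vanishes on a large enough interval $[x-w,x+w]$.

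Suppose that $b$ is one of the label tracks and vanishes on $[-w,w]$ throughout $C$. Add a bit track $c$, and let $K$ apply $k_x$ wherever $c_x=1$. By Lemma III.1 in the primed coordinates, $K\in\mathcal L$. Let $\Sigma\in\mathcal L$ add $1_C(\tau^x\ell)$ to $c_x$. Then $H(C)=\Sigma K\Sigma K\in\mathcal L$.

Now take more label tracks of type $B$ than there are sequences in $B^{\mathbb Z}$ with a period less than $k$. If $\ell$ has a period less than $k$, two of its tracks coincide. The collision that subtracts one from the other makes a track vanish, so the preceding paragraph applies to every clopen subset of a small neighborhood of $\ell$. Any other $\ell$ has a $k$-separated neighborhood, where Lemma III.1 applies. Compactness gives the partition. ∎

### D. Reduction to classical automata

The following is a quantum form of Williams' decomposition theorem [22]. It is close in content to the routed circuits of [10]. We give a short proof in the form we need.

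**Proposition III.4.** *Every one-dimensional QCA is a product of a classical QCA and finitely many automata $f^{-1}\hat gf$ as in Lemma III.3.*

*Proof.* Call a $*$-subalgebra $\mathcal N$ a *cut* if $\mathcal A_{\le-s}\subset\mathcal N\subset\mathcal A_{\le s}$ for some $s$. It is then $\mathcal A_{\le-s}$ tensored with a finite-dimensional algebra. Represent $\mathcal A$ on the finite configurations over any fixed vector. Only finitely many inequivalent irreducible $\mathcal N$-modules $H_i$ occur.

For cuts $\mathcal N\subset\mathcal N^+$, the multiplicity spaces $V_{ij}=\operatorname{Hom}_{\mathcal N}(H_i,H_j^+)$ are finite-dimensional. The commutant of $\mathcal N$ in $\mathcal N^+$ is $\bigoplus_{ij}\operatorname{End}V_{ij}$. Along a chain of inclusions, composites of orthonormal basis vectors of the multiplicity spaces form orthonormal bases for the composite inclusion.

Suppose $\mathcal N\subset T\mathcal N$. Choose such bases for this inclusion, regard them as the edges of a graph $G$, and translate these choices. The commutant of $T^x\mathcal N$ in $T^y\mathcal N$ is then the algebra of path replacements on $(x,y]$. These identifications are compatible and exhaust $\mathcal A$. They give a translation-invariant isomorphism $\mathcal A(G)\to\mathcal A$, and a change of bases alters it by an edge gate.

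If $\mathcal N\subset\mathcal N^+\subset T\mathcal N$, choose bases for both inclusions. Bracketing the alternating paths in the two possible ways gives isomorphisms for $\mathcal N$ and $\mathcal N^+$ that differ by a conjugacy.

Let $\mathcal N_j$ be generated by $\mathcal A_{\le0}$ and $R(\mathcal A_{\le j})$. Then
$$\mathcal N_j\subset\mathcal N_{j+1}\subset T\mathcal N_j,\qquad \mathcal N_{-r}=\mathcal A_{\le0},\qquad \mathcal N_r=R(\mathcal A_{\le r}).$$
The graphs at the two ends have one vertex, and their isomorphisms are the identity and $RT^r$, up to collisions. Thus $R$ is a composite of conjugacies and edge gates. Collecting the conjugacies on one side gives the statement. ∎

**Proposition III.5.** *Every classical one-dimensional QCA lies in $\mathcal L^+$.*

The proof is in Appendix B.

### E. Automata on small rings

A *matrix product family* is a sequence of operators $O_N$ on $W^{\otimes N}$, $N\ge1$, of the form
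$$\langle a|O_N|b\rangle=\operatorname{tr}\big(M^{a_1b_1}\cdots M^{a_Nb_N}\big)$$
for fixed matrices $M^{ab}$. Such families are closed under products, adjoints and tensor products.

A *ring family* of $R$ is a matrix product family $R_N$ that, for all large $N$, is unitary and implements the local rule of $R$ on the ring $\mathbb Z/N$. Every QCA has one [9]; this also follows from the proof of Theorem III.7.

**Lemma III.6.** *A ring family is unitary for every $N\ge1$. It is unique up to $R_N\mapsto\lambda^NR_N$ with $|\lambda|=1$.*

*Proof.* If $\operatorname{tr}X^j=\operatorname{tr}Y^j$ for all large $j$, then $X$ and $Y$ have the same nonzero eigenvalues with multiplicity, so $\operatorname{tr}X=\operatorname{tr}Y$. Applied to repeated words, this shows that matrix product families agreeing for large $N$ agree for all $N$. In particular $R_N^\dagger R_N=\mathbb I$ for all $N$.

For two ring families, $R_N^\dagger R'_N=c_N\mathbb I$ with $|c_N|=1$ when $N$ is large. A diagonal entry gives $c_N=\operatorname{tr}M^N$ for some matrix $M$. Then $M\otimes\bar M$ has exactly one nonzero eigenvalue, hence so does $M$. Thus $R'_N=\lambda^NR_N$ for large $N$, and therefore for all $N$. ∎

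Define
$$\epsilon_N(R)=\frac{\arg\det R_N}{N\,d^N}\in\mathbb R/2\pi\mathbb Q .$$
This sequence is determined by $R$ up to an additive constant. It is additive under products and tensor products.

### F. Quantum cellular automata and products of lattice gases

For a finitely supported real sequence $\theta=(\theta_k)_{k\ge1}$, let $J_\theta$ be conjugation by $\exp(i\sum_{x,k}\theta_kZ_xZ_{x+k})$ on a qubit track.

**Theorem III.7.** *Let $R$ be a one-dimensional QCA of range $r$.*

1. *There is a $\theta$ with $R\otimes J_{-\theta}\in\mathcal L$.*
2. *Modulo $2\pi\mathbb Q$, this $\theta=\theta(R)$ is unique, vanishes for $k\ge2r$, and is determined by*
$$\epsilon_N(R)-\epsilon_{2r}(R)=\sum_{k:\;N\mid k}\theta_k .$$
3. *$R\in\mathcal L$ if and only if $\epsilon_1(R)=\epsilon_2(R)=\dots=\epsilon_{2r}(R)$.*

**Remark.** It follows that $\theta$ is additive, that every value occurs, and that $R\otimes S^{-1}\in\mathcal L$ exactly when $\theta(R)=\theta(S)$. So one-dimensional QCA modulo $\mathcal L$ form the group $\bigoplus_{k\ge1}\mathbb R/2\pi\mathbb Q$. Part 1 also says that every one-dimensional QCA is a tensor factor of a product of QLGA on its own lattice.

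*Proof.* By Lemma III.3 and Propositions III.4 and III.5, $R\otimes\mathbb I$ is a product of QLGA and phase automata. For each phase $\phi$ that occurs, $\mu_N(\phi)$ is eventually constant. Solving a triangular system gives
$$\mu_N(\phi)=c+\sum_{N\mid k}\theta^\phi_k$$
with $\theta^\phi$ finitely supported. Since $\mu_N(Z_0Z_k)$ is $1$ if $N\mid k$ and $0$ otherwise, Lemma III.2 gives $D_\phi\otimes J_{-\theta^\phi}\in\mathcal L$. Use the same new qubit track for every $\phi$ and multiply. This proves part 1, with $\theta=\sum_\phi\theta^\phi$.

Collisions, propagations and phase automata have evident ring families. For a phase automaton, the matrix index stores the preceding letters. Hence $R\otimes\mathbb I$ has a ring family, and taking a fixed diagonal entry in each ancilla gives one for $R$.

For a collision with cell unitary $F$, $\epsilon_N=(\arg\det F)/d$. For a propagation, the ring operators are permutations, so $\epsilon_N=0$. Thus $\epsilon_N$ is independent of $N$ on $\mathcal L$. On the other hand, $\epsilon_N(J_\theta)=\sum_{N\mid k}\theta_k$. Therefore
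$$\epsilon_N(R)=c+\sum_{N\mid k}\theta_k ,$$
which determines $\theta$ by downward induction on $k$.

For $p\ge2r$, Corollary II.3 gives $R^{[p]}\in\mathcal L$. So $\epsilon_{Np}(R)$ is independent of $N$, and $\epsilon_p(R)=c$. This proves part 2 and the necessity in part 3. Conversely, if the $\epsilon_N$ agree, then every $\theta_k$ lies in $2\pi\mathbb Q$. Lemma III.1 gives $J_\theta\in\mathcal L$, and hence $R\in\mathcal L$. ∎

## IV. Regrouped cells

In this section all automata and QLGA are pointed, and no ancillas are used.

### A. Normal forms in every dimension

**Proposition IV.1.** *For a pointed QCA $R$ on $\mathbb Z^n$, the following are equivalent, each after a suitable regrouping.*

1. *$R$ is a product of pointed QLGA.*
2. *$R$ is a product of $n+1$ pointed QLGA.*
3. *$U\,T_vR\,U^{-1}$ is a single pointed QLGA, for some translation $T_v$ of the original lattice and some product $U$ of pointed QLGA.*

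*Proof.* Statements 2 and 3 clearly imply 1. Assume 1, and fix a pointed factorization of the cell into tracks of prime dimension. Any other such factorization differs from it by a collision. Hence $R=\sigma C$, where $\sigma$ is a propagation and $C=C_k\cdots C_1$. Each $C_t$ is a product of disjoint gates $g(x,t)$, $x\in\mathbb Z^n$, which are translates of one another and fix the quiescent state.

*Proof of 2.* Let each gate lie within distance $c\ge1$ of its site $x$, and take $m>4c(k+1)$. Put
$$I(x,t)=\{i:\operatorname{dist}(x_i,m\mathbb Z)\le2ct\}.$$
If two gates overlap, the set $I$ of the earlier is contained in that of the later. So $C=K_n\cdots K_0$, where $K_j$ is the time-ordered product of the gates with $|I|=j$.

On a connected cluster of gates of $K_j$, the set $I$ is constant. Each coordinate stays either near one multiple of $m$ or between two consecutive multiples. The clusters are therefore finite, and they repeat with period $m$. After regrouping by $m$, some propagation $\sigma_j$ of the individual tracks gathers each cluster into one cell. Thus $K_j=\sigma_j^{-1}F_j\sigma_j$ with $F_j$ a collision, and we may take $\sigma_0=\mathbb I$. Then
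$$R=(\sigma\sigma_n^{-1}F_n)(\sigma_n\sigma_{n-1}^{-1}F_{n-1})\cdots(\sigma_1F_0).$$

*Proof of 3.* Write $\mathbf 1=(1,\dots,1)$. Choose a Lipschitz function $\chi\ge0$ on $\mathbb R^n$, of period $n+1$ in each variable, that vanishes within $1/4$ of the walls $y_i\in(n+1)\mathbb Z$ and satisfies $\sum_{j=0}^n\chi(y+j\mathbf 1)=1$. It exists because each of the $n$ coordinates excludes at most one of the $n+1$ values of $j$. For a large integer $L$ put $v=L\mathbf 1$ and
$$h(x)=k\sum_{j=0}^nj\,\chi(x/L+j\mathbf 1),\qquad h'(x)=h(x+v)+k .$$
Then $h'(x)-h(x)=k(n+1)\chi(x/L)\ge0$.

Extend the gates by $g(x,t+k)=\sigma^{-1}g(x,t)\sigma$. Let $U_h$ be the time-ordered product of those with $1\le t\le h(x)$. It is a periodic circuit, hence a product of QLGA after regrouping by $(n+1)L$. With $P=T_v\sigma$ we have $P^{-1}g(x,t)P=g(x-v,t+k)$, so $U_hT_vR=PU_{h'}$.

Only times $t\le k(n+1)$ occur. For large $L$, therefore, $h$ varies by at most $1$ between overlapping gates. A gate that precedes and overlaps a gate of $U_h$ then belongs to $U_h$. Consequently $U_{h'}=FU_h$, where $F$ consists of the gates with $h(x)<t\le h'(x)$. These avoid the walls of the regrouped cells, so $F$ is a collision. Thus $U_hT_vRU_h^{-1}=PF$ is a QLGA. ∎

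### B. Separability of the quiescent state

Freedman and Hastings [12] proved that a local tensor factor of a spin chain is itself a spin chain. We need the new cells to be periodic and to be unentangled in the quiescent state.

**Lemma IV.2.** *Let $\mathcal A=\mathcal B\otimes\tilde{\mathcal B}$ be a translation-invariant factorization of a one-dimensional chain, with the locality and state properties of Lemma II.2. After regrouping, there are two pointed tracks and a pointed QCA $\beta$ that carries their algebras onto $\mathcal B$ and $\tilde{\mathcal B}$.*

*Proof.* Since $\omega$ factorizes, the Hilbert space of finite configurations is $H\otimes\tilde H$, with quiescent vector $\xi\otimes\tilde\xi$. Let $\mathcal W_s$, $\mathcal M_s$ and $\tilde{\mathcal M}_s$ be the weak closures of $\mathcal A_{\le s}$, $\mathcal B\cap\mathcal A_{\le s}$ and $\tilde{\mathcal B}\cap\mathcal A_{\le s}$. Locality gives
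$$\mathcal W_{s-l}\subset\mathcal M_s\,\bar\otimes\,\tilde{\mathcal M}_s\subset\mathcal W_s. \tag{1}$$
The middle algebra is therefore a finite direct sum of type I factors, and so are $\mathcal M_s$ and $\tilde{\mathcal M}_s$.

Let $\Gamma$ and $\tilde\Gamma$ be the multiplicity matrices of $\mathcal M_0\subset\mathcal M_l$ and $\tilde{\mathcal M}_0\subset\tilde{\mathcal M}_l$. By (1), the tensor product of these inclusions has finite multiplicities and passes through the factor $\mathcal W_0$. So $\Gamma\otimes\tilde\Gamma$ has rank one, and $\Gamma_{ij}=a_ib_j$ with positive integers $a_i,b_j$.

Let $H_i$ be the irreducible $\mathcal M_0$-modules. Each irreducible $\mathcal M_l$-module then restricts to a multiple of $\bigoplus_iH_i\otimes\mathbb C^{a_i}$. The bounded operators on this space, acting diagonally, form a type I factor $\mathcal F$ with $\mathcal M_0\subset\mathcal F\subset\mathcal M_l$.

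The chain $T^{-2l}\mathcal F\subset\mathcal F\subset T^{2l}\mathcal F$ gives a factorization $H=L\otimes V_1\otimes V_2\otimes K$, with $V_1,V_2$ finite-dimensional by (1). Operators on $L$ lie in $\mathcal W_{-l}$, and operators on $V_2K$ commute with $\mathcal W_{-l}$. The reduced states of $\xi$ therefore satisfy $\rho_{LV_2K}=\rho_L\otimes\rho_{V_2K}$. Hence $\rho_{LK}=\rho_L\otimes\rho_K$ and $\operatorname{rank}\rho_L\le\dim V_1$. In the same way, $\operatorname{rank}\rho_K\le\dim V_2$.

By uniqueness of purifications, a unitary on $V_1V_2$ makes $\xi$ a product across $LV_1\,|\,V_2K$. Conjugating $\mathcal F$ accordingly gives a type I factor $\mathcal G$, with $\mathcal M_{-2l}\subset\mathcal G\subset\mathcal M_{3l}$, on which the state is pure.

Put $m=5l$ and $\mathcal P=\mathcal G'\cap T^m\mathcal G$, and construct $\tilde{\mathcal P}$ similarly. By (1) these are matrix algebras of local operators. They lie in $\mathcal B$ and $\tilde{\mathcal B}$, and $\omega$ is pure on each. The first $N$ translates of $\mathcal P\otimes\tilde{\mathcal P}$ under $T^m$ commute, and generate an algebra between $\mathcal A_{(3l,Nm-3l]}$ and $\mathcal A_{(-3l,Nm+3l]}$. Thus all the translates generate $\mathcal A$, and $\mathcal P\otimes\tilde{\mathcal P}$ has matrix size $d^m$. A state-preserving isomorphism from a regrouped cell onto $\mathcal P\otimes\tilde{\mathcal P}$ extends by translation to the required $\beta$. ∎

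### C. Dimensions one and two

**Theorem IV.3.** *Every pointed QCA in dimension $n\le2$ satisfies the three statements of Proposition IV.1.*

*Proof.* The case $n=1$ is Corollary II.3. For $n=2$, apply Lemma II.2, and let the automaton $\beta$ of Lemma IV.2 act on every layer. Then $\beta^{-1}R$ maps layer $j$ onto one track of layer $j$ together with the other track of layer $j+1$. So $R=\beta\sigma\gamma$, where $\sigma$ is a propagation and $\gamma$ applies the same one-dimensional pointed QCA to every layer. Corollary II.3 applies to $\beta$ and $\gamma$. ∎

**Corollary IV.4.** *For every pointed QCA $R$ in any dimension, $R\otimes R^{-1}$ satisfies the three statements of Proposition IV.1.*

*Proof.* As observed in [18], $R\otimes R^{-1}$ is the product of the cellwise swap and its conjugate by $R\otimes\mathbb I$. Each is a product of commuting local gates that fix the quiescent state. After regrouping, these gates fall into finitely many translation-invariant layers of disjoint gates. Each layer is a collision conjugated by a propagation. ∎

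## V. Examples

### A. QCA that are products of QLGA

A classical QCA has the ring family given by its action on periodic sequences. These operators are permutations, so every one-dimensional classical QCA lies in $\mathcal L$. This includes the one-dimensional examples of [1] that fail the single-QLGA condition.

The automaton $\exp(i\varphi\sum_xZ_{x-1}Z_xZ_{x+1})$ lies in $\mathcal L$ for every real $\varphi$. Flipping all spins changes the sign of its phase function, so every $\mu_N$ vanishes.

### B. QCA that are not products of QLGA

Apply $\operatorname{diag}(1,1,1,e^{i\varphi})$ to every pair of neighboring qubits. This is a pointed QCA of range one, with $\epsilon_1=\varphi/2$ and $\epsilon_2=\varphi/4$. It lies in $\mathcal L$ if and only if $\varphi/\pi$ is rational.

For irrational $\varphi/\pi$, apply it along every line parallel to the first axis of $\mathbb Z^n$. A factorization into QLGA, with ancillas, would descend to the lattice in which the other directions are made periodic with a large period $M$. That would put a tensor power of the one-dimensional automaton in $\mathcal L$, although its invariant $M^{n-1}\varphi/4$ is nonzero. So in every dimension there are pointed QCA that no finite-dimensional ancillas can turn into a product of QLGA. In particular, the regrouping in Theorem IV.3 is necessary.

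## VI. Conclusions

On a fixed one-dimensional lattice, determinants on small rings are the only obstruction to building a QCA from lattice gases and idle ancillas. After regrouping there is no obstruction in dimensions one and two, even without ancillas and with the quiescent state fixed at every step.

Three questions are not settled here. The first is whether Theorem IV.3 holds for $n\ge3$. The nontrivial automata of [15, 16] do not refute it, since they are not known to have pointed representatives. The second is the fixed-lattice classification for $n\ge2$. The third is whether the factors in Theorem III.7 can be chosen pointed when $R$ is pointed.

## Appendix A: Automata controlled by a label track

A one-dimensional QCA $S$ on $W\otimes\mathbb C^\Lambda$ is *controlled* if it fixes every diagonal operator of the label track. The commutant of those operators consists of the locally constant functions $\Lambda^{\mathbb Z}\to\mathcal A$. On it, $S$ acts by a family of automorphisms $S_\ell$ of the $W$ track, called its *fibers*. These depend locally and covariantly on $\ell$.

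We use the index theorem of [8], which does not assume translation invariance. If $\alpha$ has range $r$, then $\alpha(\mathcal A_{\le x})=\mathcal A_{\le x-r}\otimes\mathcal B$, where $\mathcal B\subset\mathcal A_{(x-r,x+r]}$ is a full matrix algebra of size $d^r\operatorname{ind}\alpha$. The index is independent of $x$ and multiplicative, and the unit shift of a $q$-dimensional track has index $q^{\pm1}$. Any two finite label patterns occur in a common sequence, so all fibers of $S$ have the same index.

**Lemma A.1.** *Let $S$ be controlled, with fibers of index one. Suppose $S_\ell^{[p]}\in\mathcal L^+$ whenever $\ell$ has least period $p$. Then $S\in\mathcal L^+$.*

*Proof.* **Trivial fibers.** If every fiber is the identity, then $S$ acts only on the labels and fixes their diagonal. It therefore multiplies the matrix entry between $a$ and $a'$ by a phase $c(a,a')$. This is a local, shift-invariant cocycle on pairs that differ in finitely many sites. Fix a letter $0$, and let $a^x$ be $a$ with all letters beyond $x$ set to $0$. Define $e^{i\phi(a)}=c(a^0,a^{-1})$. By telescoping, $c$ is the cocycle of $D_\phi$ on finitely supported sequences, and by locality on all sequences. So $S=D_\phi$.

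**Fibers with cut points.** Call $x$ a *cut point* of $\ell$ if $S_\ell(\mathcal A_{\le x})=\mathcal A_{\le x}$. This is a clopen condition on $\tau^x\ell$. If every $\ell$ has a cut point, compactness bounds the gaps between cut points. Each $S_\ell$ is then a product of gates on the intervals between them. For each $k$, the set of labels for which $0$ and $k$ are consecutive cut points is $k$-separated. By Lemma III.1, some controlled element of $\mathcal L^+$ has the same fibers as $S$. The first case then gives $S\in\mathcal L^+$.

**The general case.** Let $r$ be the range of $S$. Call $\ell$ *short* if it has a period less than $2r$.

There is a $2r$-separated clopen set $M$ meeting the orbit of every sequence that is not short. This is Krieger's marker lemma [22]. To obtain it, list the cylinders of length $4r+1$ whose word has no period less than $2r$. Add to $M$, in turn, the part of each that avoids $\bigcup_{|j|<2r}\tau^jM$. By the Fine–Wilf theorem, a sequence containing none of these words is short.

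Wherever $\tau^x\ell\in M$, choose a gate on $(x-r,x+r]$ that carries $\mathcal B$ onto $\mathcal A_{(x-r,x]}$. It exists because the index is one. These gates define a controlled $V\in\mathcal L^+$. Every such $x$ is a cut point for $VS$, and $V_\ell=\mathbb I$ for short $\ell$.

Next choose one $\ell$ in each short orbit, of least period $p$. Add enough ancillas at every site that each $S_\ell^{[p]}$ is a product of QLGA and phase automata. Factor the site into tracks of prime dimension, and for each prime $q$ let $\sigma_q$ shift one such track by one site. On regrouped cells, $\sigma_q$ is a collision times a unit shift of a single $q$-dimensional factor. Hence $S_\ell^{[p]}$ is a word in the $\sigma_q^{\pm1}$ and in collisions and phases of the regrouped cells. Each $\sigma_q$ has total exponent zero, because the index is one.

Let $O_\ell$ be a $p$-separated neighborhood of $\ell$ containing no other short sequence. Form the same word, but apply each collision gate or phase term based at $x$ only when the label sequence $\ell'$ satisfies $\tau^x\ell'\in O_\ell$. Multiply the resulting automata over the short orbits. This gives a controlled $E\in\mathcal L^+$ with $E_\ell=S_\ell$ for all short $\ell$.

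Since the shifts cancel, each $E_{\ell'}$ is a circuit whose gates lie within a distance $\rho$ of the sites where they were triggered. The bound $\rho$ does not depend on the $O_\ell$. As $M$ contains no short sequence, we may choose the $O_\ell$ disjoint from $\tau^jM$ for $|j|\le\rho+1$. No gate of $E$ then crosses a marked cut.

The automaton $VSE^{-1}$ has identity fibers over short sequences and a cut point over every other sequence. It lies in $\mathcal L^+$ by the second case, and so does $S$. ∎

## Appendix B: Proof of Proposition III.5

The proof draws on Kari's stairs [4], the one-sided decomposition of Boyle, Franks and Kitchens [23], and the use of positive matrices in strong shift equivalence [24].

A *transducer* is a bijection $u:B\times A\to A\times B$ of finite sets. We read $u(i,a)=(a',j)$ as an edge from state $i$ to state $j$ with input $a$ and output $a'$. Input letters act forward on states, and output letters act backward. The *matrix* of $u$ is the doubly stochastic matrix $P$ for which there are $|A|P_{ij}$ edges from $i$ to $j$.

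Fix two increasing chains $\sim_t$ and $\approx_t$, $0\le t\le k$, of equivalence relations on $B$, each running from equality to the total relation. Call $u$ *adapted* if inputs preserve each $\sim_t$ and outputs preserve each $\approx_t$. Call it *strict* if inputs take $\sim_{t+1}$ into $\sim_t$ and outputs take $\approx_{t+1}$ into $\approx_t$. For strict $u$, both labelings are conjugacies from the path space onto $A^{\mathbb Z}$. Their quotient is a classical QCA $f_u$.

Let $\mathcal C_t$ and $\mathcal C'_t$ be the spaces of functions $B\to\mathbb Q$ constant on the classes of $\sim_t$ and $\approx_t$. Call a rational doubly stochastic $P$ *adapted* if $P\mathcal C_t\subset\mathcal C_t$ and $P^{\mathsf T}\mathcal C'_t\subset\mathcal C'_t$. Call it *strict* if these hold with $t+1$ on the right for $t<k$. Let $\Pi$ be the doubly stochastic matrix with all entries equal.

**Lemma B.1.** *Every adapted (strict) matrix belongs to an adapted (strict) transducer. For strict $u$, whether $f_u\in\mathcal L^+$ depends only on its matrix.*

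*Proof.* Take $q$ letters, with $qP$ integral. Define the $\sim_t$ class of $i\cdot a$ by downward induction on $t$. The letters sending $i$ into a given $\sim_{t+1}$ class are divided among its subclasses $J$ in the numbers $q\sum_{j\in J}P_{ij}$. These numbers depend only on the $\sim_t$ class of $i$, or on its $\sim_{t+1}$ class in the strict case. Choose the division to depend only on that class. Label the outputs independently in the same way.

For the second claim, equalize the alphabets by adding idle tracks, so that both transducers have the same graph. It suffices to show that two strict input labelings differ by an element of $\mathcal L^+$, since the output case is symmetric.

Suppose their actions satisfy $\delta(i,a)\sim_{t+1}\delta'(i,a)$ for all $i,a$, as they do when $t+1=k$. For each $\sim_{t+1}$ class $I$, equality of the matrices gives a permutation $\pi_I$ of the letters with
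$$\delta(i,\pi_Ia)\sim_t\delta'(i,a)\qquad(i\in I).$$
The $\pi_I$ permute parallel edges of the quotient graph on $B/{\sim_{t+1}}$, whose labeling is also a conjugacy. By Lemma III.3, this relabeling lies in $\mathcal L^+$.

The new action is strict. At levels up to $t$ this follows from strictness of $\delta$, and at higher levels from strictness of $\delta'$. Continuing downward we reach $\delta=\delta'$, and the remaining difference is again a permutation of parallel edges. ∎

Call a strict matrix *good* if its automata lie in $\mathcal L^+$.

**Lemma B.2.** *If $\Pi+N$ is strict, then $\Pi+\varepsilon N$ is good for all sufficiently small rational $\varepsilon>0$.*

*Proof.* The matrix $\Pi$ is good, because the transducer that outputs its state and stores its input gives a shift.

Let $P_1$ be adapted and $P_2$ strict. Running their transducers alternately gives strict transducers for $P_1P_2$ and $P_2P_1$, whose automata are conjugate by the shift of one track. So one of these matrices is good if and only if the other is.

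The spaces $\mathcal C_t\cap1^\perp$ and $(\mathcal C'_t)^\perp$ form two flags in $1^\perp$. Choose a rational basis adapted to both. Let $E_t$ be the coordinate projection onto $\mathcal C_t\cap1^\perp$, extended by zero on the constants. Each $E_t$ preserves both flags, and
$$NE_0=N,\qquad E_k=0,\qquad E_{t+1}NE_t=NE_t .$$
Choose a small rational $\eta>0$, and then a small $\varepsilon$. The matrices
$$P_1=\Pi+\eta E_{t+1},\qquad P_2=\Pi+(\varepsilon/\eta)NE_t$$
are then positive, with $P_1$ adapted and $P_2$ strict. Their two products are $\Pi+\varepsilon NE_t$ and $\Pi+\varepsilon NE_{t+1}$. After $k$ such steps we reach $\Pi$. ∎

*Proof of Proposition III.5.* Suppose a classical $f$ is not in $\mathcal L^+$. By Corollary II.3 there is a largest $p$ with $f^{[p]}\notin\mathcal L^+$. Replacing $f$ by that regrouping, we may assume that $f^{[p]}\in\mathcal L^+$ for all $p\ge2$. After a translation, we may also assume that $f(a)_x$ depends only on $a_{[x-4r,x-2r]}$ and $f^{-1}(a')_x$ only on $a'_{[x+2r,x+4r]}$.

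We first write $f$ as a strict transducer. An input past $v\in A^{\le0}$ determines an output past $v'$ and a map $\beta_v$ from input futures to output futures. This map depends only on the last $4r$ letters of $v$. Let $B$ be the finite set of these maps.

The assignment $v\mapsto(v',\beta_v)$ is injective because $f$ is. To see that it is onto $A^{\le0}\times B$, fix $v'$ and $\beta_w$, and apply $f^{-1}$ to the concatenation $v'\beta_w(z)$. The result equals $wz$ at sites $x>-2r$ and is independent of $z$ at sites $x\le-2r$. Its past is the required $v$. Appending one letter to a past therefore induces a bijection $u:B\times A\to A\times B$.

Declare $i\sim_ti'$ if each input word of length $t$ sends $i$ and $i'$ to the same state. Define $\approx_t$ similarly with output words. The relation $\sim_{4r}$ is total. So is $\approx_t$ for large $t$, since otherwise a pair of distinct states would recur and give two distinct periodic paths with the same output. Thus $u$ is strict and $f_u=f$. Write its matrix as $\Pi+N$.

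On the alphabet $A\times B$, let $u_1$ act as $u$ and leave the extra letter idle. Let $u_0$ leave the $A$ letter idle and exchange the extra letter with the state. Their automata are $f_1=f\otimes\mathbb I$ and a propagation $f_0$.

Add a label alphabet $\Lambda$ of size $q$. For $s\in\Lambda$, let $f^{(s)}$ come from the transducer that uses $u_1$ where the label is $s$, uses $u_0$ elsewhere, and leaves the label unchanged. This transducer is strict, with matrix $\Pi+N/q$. For large $q$, Lemma B.2 gives $f^{(s)}\in\mathcal L^+$.

Consider the controlled automaton
$$S=(f_0^{-1}f_1)^{-1}\prod_{s\in\Lambda}f_0^{-1}f^{(s)}.$$
Over a constant label sequence its fiber is the identity, so its fibers have index one.

If $\ell$ has least period $p\ge2$, then $f^{(s)}_\ell$ uses $u_0$ somewhere in each period. Group the cells into blocks of length $p$ beginning at such a site. The state leaving a block depends only on that block's input, and is written directly into the next block. So the regrouped fiber is a QLGA, up to conjugation by a translation. Since also $f_1^{[p]}\in\mathcal L^+$, we have $S_\ell^{[p]}\in\mathcal L^+$.

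Lemma A.1 now gives $S\in\mathcal L^+$. Hence $f\in\mathcal L^+$, a contradiction. ∎
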